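\documentclass[leqno,11pt,oneside]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{maintheorem}{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\dd}{\textup{d}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{On the rationality of germs of meromorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{32A20, 32S05, 32S65, 13J05}
\keywords{Meromorphic function, rational function, algebraic function, holomorphic foliation, implicit function theorem}

\begin{abstract}
We give an elementary proof of the theorem of Genzmer and Mol that a germ of real or complex meromorphic function in two variables is algebraic in suitable analytic coordinates. The proof shows that the germ can even be made rational.
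\end{abstract}

\maketitle

\section{Introduction}

A germ of holomorphic function with an isolated critical point is a polynomial in suitable local coordinates, by a result going back to P.~Samuel \cite{Samuel}. In two variables no hypothesis on the critical set is needed, as follows from the works of D.~Cerveau and J.-F.~Mattei \cite{CM} and of W.~Kucharz \cite{Kucharz}: it suffices to truncate each irreducible factor at a high order. A meromorphic germ $f/g$ is harder to handle. Several of its levels $f-cg=0$ may have multiple components, and truncating $f$ and $g$, or their factors, in general destroys these multiplicities.

Let $\K=\R$ or $\C$, and denote by ${\rm Diff}(\K^{2},0)$ the group of germs of analytic diffeomorphisms at $0\in\K^{2}$. A meromorphic germ $\varphi$ in $x=(x_{1},x_{2})$ is \emph{rational} if it belongs to $\K(x)$, and \emph{algebraic} if it is a root of a non-zero polynomial with coefficients in $\K[x]$. Y.~Genzmer and R.~Mol \cite{GM} proved that $\varphi\circ\Psi$ is algebraic for some $\Psi\in{\rm Diff}(\K^{2},0)$. Our purpose is to give a short proof of their theorem, in the following stronger form:

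\begin{maintheorem}
\label{theo-main}
For $\K=\R$ or $\C$, let $\varphi$ be a meromorphic germ at $(\K^{2},0)$ and let $q\geq 2$ be an integer. Then $\varphi\circ\Psi$ is rational, and in particular algebraic, for some $\Psi\in{\rm Diff}(\K^{2},0)$ which coincides with the identity modulo $(x_{1},x_{2})^{q}$.
\end{maintheorem}

Whether a rational model always exists is recorded as an open question in the survey of A.~Parusi\'nski and G.~Rond \cite[Sec.~4]{PR}.

The proof in \cite{GM}, also sketched in \cite{PR}, depends on three substantial results. The Artin-P\l oski-Popescu approximation theorem \cite{BPR} produces a deformation of $\varphi$, a lemma of \cite{CM} trivializes the associated deformation of foliations, and the description in \cite{CM} of the field of first integrals leads back from foliations to functions. We use none of them. Our only tools are the ordinary implicit function theorem and the textbook facts recalled in Section \ref{sec-prelim}.

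The argument runs as follows. We take from \cite{GM} its starting point: the branches $h_{i}=0$ along which $g\,\dd f-f\,\dd g$ vanishes give rise to relations
\[ f-c_{i}g=h_{i}^{\ell_{i}+1}s_{i}, \qquad c_{i}\in\C, \]
which an approximation of $f/g$ should preserve. In \cite{GM} all the functions involved are approximated at once, which is a non-linear problem. Instead, we first choose coordinates in which the $h_{i}$ are polynomials, and we never move these curves again. The relations are then \emph{linear} in $f,g,s_{i}$, with polynomial coefficients, and a Chinese remainder argument gives rational approximations $F,G$ of $f,g$ that satisfy them. Finally, we solve the equation $\varphi\circ\Psi=F/G$ directly, with $\Psi$ of the form $x+h_{1}\cdots h_{r}\,y(x)$. This is done in Section \ref{sec-main} for $\K=\C$. In Section \ref{sec-real} we check that the same proof works for $\K=\R$.

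Theorem \ref{theo-main} also bears on the algebraization of germs of foliations. G.~Calsamiglia and P.~Sad \cite{CS} asked whether a foliation at $(\C^{2},0)$ with a meromorphic first integral is equivalent to one given by polynomial equations. They proved this, for generic first integrals, in a class of foliations that are regular after one blow-up, for which G.~Casale \cite{Casale} had found models on algebraic surfaces. As we explain in the next section, the answer is always affirmative.

\section{Rational functions, holomorphic foliations}
\label{sec-prelim}

We write $\C\{x\}$ for the ring of convergent power series in $x=(x_{1},x_{2})$ and $\mm$ for its maximal ideal. The quotients of polynomials whose denominator does not vanish at $0$ form a local subring $\RR\subset\C\{x\}$, with maximal ideal $\nn=(x_{1},x_{2})\RR$. The \emph{order} $\ord a$ of a series $a$, in any number of variables, is the least total degree of its monomials. Divisibility always refers to rings of complex convergent series, and \emph{coprime} means without common irreducible factor. A series divides a $1$-form if it divides both of its coefficients.

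We will use the following standard facts (see for instance \cite{GLS}).
\begin{enumerate}
\item[(a)] Rings of convergent power series have unique factorization. If $a,b\in\C\{x\}$ are coprime, then $(a,b)\supset\mm^{k}$ for some $k\geq1$.
\item[(b)] (Puiseux) If $h\in\C\{x\}$ is irreducible, there is a holomorphic germ $\gamma:(\C,0)\to(\C^{2},0)$ such that $a\in\C\{x\}$ is divisible by $h$ if and only if $a\circ\gamma=0$.
\item[(c)] (Nakayama) If an ideal $I\subset\C\{x\}$ satisfies $\mm^{k}\subset I+\mm^{k+1}$, then $\mm^{k}\subset I$. The same holds for $\RR$ and $\nn$.
\end{enumerate}

The levels of a non-constant meromorphic germ $\varphi=f/g$ define a foliation, given by the $1$-form $g\,\dd f-f\,\dd g$ divided by the greatest common divisor of its coefficients. In the coordinates provided by Theorem \ref{theo-main} we can take $f$ and $g$ to be polynomials. Hence every germ of holomorphic foliation at $(\C^{2},0)$ with a non-constant meromorphic first integral is equivalent to the germ at a point of a foliation of $\mathbb{P}^{2}$. Foliations will play no role in what follows.

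\section{Proof of Theorem \ref{theo-main}}
\label{sec-main}

Throughout this section $\K=\C$. Both of our changes of coordinates come from the next lemma. It is a form of Tougeron's implicit function theorem \cite[Ch.~III]{Tougeron}, and we include its classical proof. Let $y=(y_{1},y_{2})$ be new variables.

\begin{lem}
\label{lem-implicit}
Let $E_{0}\in\C\{x,y\}$ be such that $E_{0}(x,0)=0$ and the two series $\frac{\partial E_{0}}{\partial y_{j}}(x,0)$ are coprime. Given $q\geq2$, there is $N\geq1$ with the following property: if $E\in\C\{x,y\}$ and $\ord(E-E_{0})\geq N$, then $E(x,y(x))=0$ for some $y(x)$ with entries in $\mm^{q}$.
\end{lem}

\begin{proof}
By (a), the ideal generated by the $\frac{\partial E_{0}}{\partial y_{j}}(x,0)$ contains some $\mm^{k}$. Put $N=2k+q$. Regarding $y$ as a column, write
\[ E(x,y)=e(x)+a(x)^{T}y+y^{T}Q(x,y)\,y, \]
where $a=(a_{1},a_{2})^{T}$ and $Q$ is a $2\times2$ matrix of convergent series. Each $a_{j}$ differs from $\frac{\partial E_{0}}{\partial y_{j}}(x,0)$ by an element of $\mm^{N-1}\subset\mm^{k+1}$, so $\mm^{k}\subset(a_{1},a_{2})$ by (c). Since $e\in\mm^{2k+q}\subset(a_{1},a_{2})^{2}\,\mm^{q}$, we have $e=a^{T}Ba$ for a matrix $B(x)$ with entries in $\mm^{q}$. Substituting $y=Ua$, where $U$ is an unknown $2\times2$ matrix, we find
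\[ E(x,Ua)=a^{T}\big(B+U+U^{T}Q(x,Ua)\,U\big)\,a. \]
The matrix in parentheses vanishes at $(x,U)=(0,0)$, where its differential with respect to $U$ is the identity. By the implicit function theorem, it vanishes identically for some analytic $U(x)$ with $U(0)=0$. Then $U=-({\rm Id}+U^{T}Q)^{-1}B$ has entries in $\mm^{q}$, and $y(x)=U(x)a(x)$ is the required solution.
\end{proof}

The next statement is essentially \cite[Prop.~3.2]{GM}. We prove it directly.

\begin{prop}
\label{prop-multiplicity}
Let $f,g\in\C\{x\}$ with $\theta=g\,\dd f-f\,\dd g\neq0$. Let $h$ be an irreducible factor of $\theta$, of multiplicity $\ell\geq1$, which does not divide $g$. Then $h^{\ell+1}$ divides $f-cg$ for some $c\in\C$.
\end{prop}

\begin{proof}
Take $\gamma$ as in (b). Since $g\circ\gamma\neq0$ and $\gamma^{*}\theta=0$, the quotient $(f\circ\gamma)/(g\circ\gamma)$ has zero derivative, so it is a constant $c$. The series $f-cg$ is non-zero because $\theta\neq0$. Thus $f-cg=h^{m}s$, with $m\geq1$ and $s$ not divisible by $h$, and
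\[ \theta=g\,\dd(h^{m}s)-h^{m}s\,\dd g=h^{m-1}\big(mgs\,\dd h+h\,(g\,\dd s-s\,\dd g)\big). \]
Now $h$ divides neither $gs$ nor $\dd h$, as one of its partial derivatives has order less than $\ord h$. Hence $\ell=m-1$.
\end{proof}

We also need to give polynomial equations to finitely many branches simultaneously. This is known from finite determinacy \cite{Samuel,CM,Kucharz}, and follows at once from Lemma \ref{lem-implicit}.

\begin{prop}
\label{prop-branches}
Let $h_{1},\ldots,h_{r}\in\C\{x\}$ be irreducible and pairwise coprime, and let $q\geq2$. There is $\Phi\in{\rm Diff}(\C^{2},0)$, equal to the identity modulo $\mm^{q}$, such that each $h_{i}\circ\Phi$ is a polynomial times a unit.
\end{prop}

\begin{proof}
We may suppose $r\geq1$. Put $H=h_{1}\cdots h_{r}$. Its partial derivatives are coprime. Otherwise Proposition \ref{prop-multiplicity}, applied to $(f,g)=(H,1)$, would give a multiple factor of $H-c$, where necessarily $c=H(0)=0$. So Lemma \ref{lem-implicit} applies to $E_{0}=H(x+y)-H(x)$ and provides an integer $N$. Let $p_{i}$ be the Taylor polynomial of $h_{i}$ of degree $N$ and take
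\[ E=H(x+y)-p_{1}(x)\cdots p_{r}(x). \]
We obtain a diffeomorphism $\Phi(x)=x+y(x)$ with
\[ (h_{1}\circ\Phi)\cdots(h_{r}\circ\Phi)=p_{1}\cdots p_{r}. \]
The left side is a product of $r$ irreducible elements and the right side is a product of $r$ non-units. By unique factorization, the factors agree up to order and units.
\end{proof}

The approximation result we need is linear:

\begin{prop}
\label{prop-approx}
Let $P_{1},\ldots,P_{r}$ be polynomials which are pairwise coprime in $\C\{x\}$. Let $f,g\in\C\{x\}$ and $c_{1},\ldots,c_{r}\in\C$ be such that $P_{i}$ divides $f-c_{i}g$ for all $i$. Then, for every $n$, there are $F,G\in\RR$, congruent to $f,g$ modulo $\mm^{n}$, such that $P_{i}$ divides $F-c_{i}G$ for all $i$.
\end{prop}

\begin{proof}
Put $Q_{i}=\prod_{j\neq i}P_{j}$. By (a), there is $k$ such that, for each $i$, every monomial of degree $k$ is a combination of $P_{i}$ and $Q_{i}$ with coefficients in $\C\{x\}$. Truncating these coefficients gives $\nn^{k}\subset(P_{i},Q_{i})\RR+\nn^{k+1}$, and so $\nn^{k}\subset(P_{i},Q_{i})\RR$ by (c).

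Write $f-c_{i}g=P_{i}s_{i}$ and take polynomials $F_{0},G,S_{i}$ congruent to $f,g,s_{i}$ modulo $\mm^{n+k}$. The polynomial $F_{0}-c_{i}G-P_{i}S_{i}$ has order at least $n+k$, so
\[ F_{0}-c_{i}G-P_{i}S_{i}=A_{i}P_{i}+B_{i}Q_{i},\qquad\text{with } A_{i},B_{i}\in\nn^{n}. \]
Since $P_{i}$ divides $Q_{j}$ for $j\neq i$, it suffices to set $F=F_{0}-\sum_{j}B_{j}Q_{j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-main} for $\K=\C$]
We may suppose that $\varphi$ is not constant. Write $\varphi=f/g$ with $f,g$ coprime, and factor
\begin{equation}
\label{eq-theta}
\theta=g\,\dd f-f\,\dd g=h_{1}^{\ell_{1}}\cdots h_{r}^{\ell_{r}}\,\omega,
\end{equation}
where the $h_{i}$ are irreducible and pairwise coprime, $\ell_{i}\geq1$, and the $1$-form $\omega$ has coprime coefficients. We allow $r=0$, empty products being equal to $1$.

We make two normalizations. First, pulling back \eqref{eq-theta} by a diffeomorphism gives a factorization of the same kind. By Proposition \ref{prop-branches}, after replacing $\varphi$ by $\varphi\circ\Phi$ and absorbing units in $\omega$, we may thus assume that the $h_{i}$ are polynomials. Second, since $f$ and $g$ are coprime, each $h_{i}$ divides $g+\lambda f$ for at most one $\lambda\in\R$. Replacing $g$ by $g+\lambda f$ leaves $\theta$ unchanged and replaces $1/\varphi$ by $1/\varphi+\lambda$, which does not affect the statement. So we may assume that no $h_{i}$ divides $g$.

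Set
\[ H=h_{1}\cdots h_{r},\qquad P_{i}=h_{i}^{\ell_{i}+1},\qquad P=P_{1}\cdots P_{r}, \]
so that $H\theta=P\omega$. By Proposition \ref{prop-multiplicity}, there are $c_{i}\in\C$ such that $P_{i}$ divides $f-c_{i}g$. Call a pair $(F,G)\in\C\{x\}^{2}$ \emph{admissible} if $P_{i}$ divides $F-c_{i}G$ for all $i$. For such a pair, consider
\[ W_{F,G}(x,y)=f\big(x+H(x)y\big)\,G(x)-g\big(x+H(x)y\big)\,F(x). \]
We claim that $P$ divides $W_{F,G}$ in $\C\{x,y\}$. Indeed, for each $i$,
\[ W_{F,G}=(f-c_{i}g)(x+Hy)\cdot G(x)-g(x+Hy)\cdot(F-c_{i}G)(x). \]
The second term is divisible by $P_{i}$. So is the first: we have $h_{i}(x+Hy)\equiv h_{i}(x)$ modulo $H$, hence $h_{i}(x)$ divides $h_{i}(x+Hy)$ and $P_{i}(x)$ divides $P_{i}(x+Hy)$. The $P_{i}$ remain pairwise coprime in $\C\{x,y\}$, as one sees by setting $y=0$ in a common factor, and the claim follows.

The pair $(f,g)$ is admissible, so we can define $E_{0}=W_{f,g}/P$. We have $E_{0}(x,0)=0$ and
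\[ \sum_{j=1}^{2}\frac{\partial E_{0}}{\partial y_{j}}(x,0)\,\dd x_{j}=\frac{H\,(g\,\dd f-f\,\dd g)}{P}=\omega. \]
The coefficients of $\omega$ being coprime, Lemma \ref{lem-implicit} applies to $E_{0}$ and provides an integer $N$. Fix $n\geq N+\ord P$ with $n>\ord g$. Proposition \ref{prop-approx} gives an admissible pair $(F,G)\in\RR^{2}$ congruent to $(f,g)$ modulo $\mm^{n}$. In particular $G\neq0$. The series $E=W_{F,G}/P$ satisfies
\[ \ord(E-E_{0})\geq n-\ord P\geq N, \]
so $E(x,y(x))=0$ for some $y(x)$ with entries in $\mm^{q}$. Then $\Psi(x)=x+H(x)y(x)$ is a diffeomorphism, equal to the identity modulo $\mm^{q}$, and $(f\circ\Psi)\,G-(g\circ\Psi)\,F=0$. That is, $\varphi\circ\Psi=F/G$ is rational.
\end{proof}

\section{The real analytic case}
\label{sec-real}

For a series $a$, let $a^{*}$ be the series obtained by conjugating its coefficients. We call $a$ \emph{real} if $a^{*}=a$, and we call $(a+a^{*})/2$ its \emph{real part}. Given $\varphi=f/g$ with $f,g$ real, we follow the proof in Section \ref{sec-main} and verify that both diffeomorphisms can be taken real.

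\smallskip
\noindent\emph{The implicit function.} If $E$ is real in Lemma \ref{lem-implicit}, then so are $e$ and $a$, and we may replace $Q$ and $B$ by their real parts. The real analytic implicit function theorem then gives a real $U(x)$, hence a real solution $y(x)$.

\smallskip
\noindent\emph{The branches.} Suppose that $h$ is irreducible and $h^{*}=uh$ for a unit $u$. Both $(1+u)h$ and $\sqrt{-1}\,(1-u)h$ are real, and one of $1\pm u$ is a unit, so $h$ is real up to a unit. Consequently, any finite set of branches which is stable under conjugation has irreducible equations that are permuted by $*$. This applies to the common factors of two real series, among which conjugate factors have the same multiplicity. Thus the greatest common divisor of $f$ and $g$ can be taken real, and after cancelling it $f$ and $g$ are real and coprime in $\C\{x\}$. In the same way, we can choose the $h_{i}$ in \eqref{eq-theta} so that they are permuted by $*$.

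Their Taylor polynomials $p_{i}$ are then permuted by $*$ as well. Hence the series $E$ in the proof of Proposition \ref{prop-branches} is real, and $\Phi$ can be taken real. We use the $p_{i}$ as the new $h_{i}$. As $\lambda$ was chosen in $\R$, the series $f$, $g$, $H$ and $P$ are real after the two normalizations.

\smallskip
\noindent\emph{The approximation.} If $h_{i}^{*}=h_{j}$, then $P_{i}^{*}=P_{j}$, and $h_{j}$ divides both $f-\bar{c}_{i}g$ and $f-c_{j}g$. Since it does not divide $g$, we get $c_{j}=\bar{c}_{i}$. Therefore $(F^{*},G^{*})$ is admissible whenever $(F,G)$ is. The real parts of the functions $F,G$ given by Proposition \ref{prop-approx} thus form an admissible pair in $\R(x)^{2}$, still congruent to $(f,g)$ modulo $\mm^{n}$. With this pair in place of $(F,G)$, the series $E=W_{F,G}/P$ is real. Hence $\Psi$ can be taken real, and $\varphi\circ\Psi=F/G\in\R(x)$. This proves Theorem \ref{theo-main} for $\K=\R$. \qed

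\begin{thebibliography}{10}

\bibitem{BPR}
M.~Bilski, A.~Parusi\'nski and G.~Rond.
Local topological algebraicity of analytic function germs.
\emph{J. Algebraic Geom.}, 26:177--197, 2017.

\bibitem{CS}
G.~Calsamiglia and P.~Sad.
Extension of germs of holomorphic foliations.
\emph{Ann. Fac. Sci. Toulouse Math. (6)}, 24(3):543--561, 2015.

\bibitem{Casale}
G.~Casale.
Simple meromorphic functions are algebraic.
\emph{Bull. Braz. Math. Soc. (N.S.)}, 44:309--319, 2013.

\bibitem{CM}
D.~Cerveau and J.-F.~Mattei.
\emph{Formes int\'egrables holomorphes singuli\`eres}.
Ast\'erisque 97, Soci\'et\'e Math\'ematique de France, Paris, 1982.

\bibitem{GM}
Y.~Genzmer and R.~Mol.
On the algebraicity of germs of meromorphic functions.
arXiv:2302.12860, 2023.

\bibitem{GLS}
G.-M.~Greuel, C.~Lossen and E.~Shustin.
\emph{Introduction to singularities and deformations}.
Springer, Berlin, 2007.

\bibitem{Kucharz}
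W.~Kucharz.
Power series and smooth functions equivalent to a polynomial.
\emph{Proc. Amer. Math. Soc.}, 98:527--533, 1986.

\bibitem{PR}
A.~Parusi\'nski and G.~Rond.
P\l oski approximation theorem.
arXiv:2505.12356, 2025.

\bibitem{Samuel}
P.~Samuel.
Alg\'ebricit\'e de certains points singuliers alg\'ebro\"\i des.
\emph{J. Math. Pures Appl. (9)}, 35:1--6, 1956.

\bibitem{Tougeron}
J.-C.~Tougeron.
\emph{Id\'eaux de fonctions diff\'erentiables}.
Ergebnisse der Mathematik und ihrer Grenzgebiete 71, Springer, Berlin, 1972.

\end{thebibliography}

\end{document}
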